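\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ls}{L^2_{\sigma}}
\newcommand{\Lsn}{L^2_{-\sigma}}

\begin{document}
\title{A short proof of the stability of ground states in 4D and 5D nonlinear Schr\"odinger equation, subcritical cases included}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirr and M\i zrak proved that small solutions of a nonlinear Schr\"odinger equation with an attractive potential in four and five dimensions approach the manifold of bound states at explicit $L^p$ rates, for a class of nonlinearities that includes $L^2$ subcritical ones. We give a short proof of their theorem with the same rates. It rests on a convolution inequality for the local norms of two solutions of the time independent linear equation. The nonlinearity is never linearized, and neither Strichartz nor Fourier multiplier estimates are used. The argument works for $C^1$ nonlinearities in every dimension $N\ge3$.
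\end{abstract}

\section{Introduction}

This paper concerns the large time dynamics of small solutions to the nonlinear Schr\"odinger equation
\begin{align}
i\partial_t u&=(-\Delta+V(x))u+g(u),\qquad t\in\R,\ x\in\R^N,\label{u}\\
u(0,x)&=u_0(x).\label{ic}
\end{align}
The dimensions we have in mind are $N=4,5$, but any $N\ge3$ is allowed. We start from an odd $C^1$ function $g:\R\to\R$ with
\begin{equation}\label{gest}
|g'(s)|\le C(|s|^{\alpha_1}+|s|^{\alpha_2}),\qquad
\frac{2-N+\sqrt{N^2+12N+4}}{2N}<\alpha_1\le\alpha_2<\frac4{N-2},
\end{equation}
and define it on $\C$ by $g(e^{i\theta}s)=e^{i\theta}g(s)$. As a map of $\R^2$ it is then $C^1$, with $|Dg(z)|\le C(|z|^{\alpha_1}+|z|^{\alpha_2})$.

Kirr and M\i zrak \cite{km} showed for $N=4,5$ that a solution with small data in $H^1\cap L^{(2+\alpha_2)'}$ is the sum of a modulated bound state and a remainder $r(t)$ which decays at explicit rates in $L^{2+\alpha_1}$ and $L^{2+\alpha_2}$. Our purpose is to prove this theorem in a few pages. Their hypotheses $g'(0)=0$ and $|g''(s)|\le C(|s|^{\alpha_1-1}+|s|^{\alpha_2-1})$ give \eqref{gest} by integration, so Theorem \ref{mt} below contains \cite[Theorem 3.1]{km}.

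Results of this kind go back to Soffer and Weinstein \cite{sw} and to Pillet and Wayne \cite{pw}, whose decomposition of the solution we use. For data in the energy space see Gustafson, Nakanishi and Tsai \cite{gnt}. Powers $\alpha_1<4/N$ were reached by Kirr and Zarnescu in two dimensions \cite{kz2}, building on \cite{kz1}, and by Kirr and M\i zrak in \cite{km3,km}. These papers linearize along the moving bound state and prove dispersive estimates for the resulting time dependent propagator. In \cite{km} this is done in $L^p$ for some $p>2N/(N-2)$, where the dispersive bound is integrable at $t=\infty$ but not at $t=0$. The singularity is removed by iterating Duhamel's formula and applying Fourier multiplier estimates term by term, which requires extra smoothness of the linearized potential. A contraction argument in one of three spaces, involving Strichartz estimates, completes the proof. We know of no other proof of the theorem.

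The obstacle to a direct argument is the part of the equation for $r$ that is linear in $r$. Let $w_f(t)$ be a local norm of $e^{-iHt}P_cf$, where $H=-\Delta+V$. For $f\in L^{p'}$ and $2<p<2N/(N-2)$ we have $w_f(t)\le Ct^{-d}$ with $d=N(\frac12-\frac1p)<1$. Convolving two such bounds gives only $t^{1-2d}$. Our main observation is that nevertheless
\begin{equation}\label{key}
\int_0^tw_\phi(t-s)\,w_f(s)\,ds\le Ct^{-d}\|\phi\|_{p'}\|f\|_{p'}.
\end{equation}
The reason is that $t^dw_f(t)$ is not only bounded but also belongs to $L^p(0,\infty)$. Given \eqref{key}, a scalar Volterra inequality absorbs any small localized term, of which only the size matters. What remains is a continuity argument. There the $L^2$ bound comes from conservation of mass, and the $L^{2+\alpha_1}$ bound from testing against $|r|^{\alpha_1}r$.

Several ingredients are borrowed. Kato smoothing \cite{kato}, and the idea of interpolating between the $L^2$ theory and an integrable decay rate, are already used in \cite{km}; see also \cite{kz1}. Here the interpolation is applied to $e^{-iHt}P_c$ alone. The change of measure that produces the weight $t^d$ is the device of the classical proof of the Hardy--Littlewood--Paley inequalities \cite[Chapter XII]{zyg}. The continuity argument and the lower bound on $\alpha_1$ are those of Strauss's small data theory \cite{str}. Apart from textbook facts, we quote only local well-posedness in $H^1$ and the dispersive estimate of Journ\'e, Soffer and Sogge \cite{jss}, both of which are also assumed in \cite{km}.

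\bigskip

\noindent{\bf Notations:} $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, $1/p+1/p'=1$, and $d(p)=N(\frac12-\frac1p)$;

$\la f,\phi\ra=\int\bar f\phi\,dx$ and $\la x\ra=(1+|x|^2)^{1/2}$;

$\sigma>N/2$ is fixed and $\|f\|_{L^2_{\pm\sigma}}=\|\la x\ra^{\pm\sigma}f\|_2$. By H\"older's inequality, $\Ls\subset L^{p'}$ and $L^p\subset\Lsn$ for $2\le p\le\infty$;

$P_c$ is the projection onto the continuous spectral subspace of $H$, and $U(t)=e^{-iHt}P_c$;

$(f_1*f_2)(t)=\int_0^tf_1(t-s)f_2(s)\,ds$ for functions on $(0,\infty)$;

$C$ denotes constants that do not depend on the solution or on time.

\section{The Center Manifold}\label{se:cm}

A bound state is a solution $e^{-iEt}\psi(x)$ of \eqref{u} with $E\in\R$, $\psi\in H^2$ and
\begin{equation}\label{ev}
H\psi+g(\psi)=E\psi .
\end{equation}
Our assumptions on the real potential $V$ are those of \cite{km}, without the condition on $\nabla V$.

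\bigskip

\noindent{\bf (H1)}
\begin{itemize}
\item[(i)] Multiplication by $\la x\ra^\rho V$ is bounded on $H^\eta$ for some $\rho>N+4$ and $\eta>0$, and $\hat V\in L^1$.
\item[(ii)] Zero is a regular point for $H$, that is, neither an eigenvalue nor a resonance.
\item[(iii)] $H$ has a single negative eigenvalue $E_0$.
\end{itemize}
By (i), $V$ is continuous and $O(\la x\ra^{-\rho})$. Hence $H$ has no positive eigenvalues, and $E_0$ is simple, with a positive, bounded, exponentially decaying normalized eigenfunction $\psi_0$. Thus $P_c=I-P_0$ with $P_0f=\la\psi_0,f\ra\psi_0$. The hypotheses (H2) and (H2') of \cite{km} will not be needed.

The next proposition is standard, see \cite{pw,kz1,gnt}. We prove it in order to have the decay of the bound states under assumption \eqref{gest} alone. Let $Z$ be the space with norm $\|f\|_Z=\|\la x\ra^{N\sigma}f\|_\infty$, and note that $Z\subset\Ls$.

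\begin{proposition}\label{pr:cm}
There are $\delta>0$ and a map $h:\{a\in\C:|a|\le\delta\}\to Z\cap H^2$, of class $C^1$ in the real sense, such that $\psi(a)=a\psi_0+h(a)$ solves \eqref{ev} with a real $E=E(|a|)=E_0+O(|a|^{\alpha_1})$. Moreover
\[
P_0h(a)=0,\quad h(e^{i\theta}a)=e^{i\theta}h(a),\quad h(\bar a)=\overline{h(a)},\quad \|Dh|_a\|_{Z\cap H^2}\le C|a|^{\alpha_1}.
\]
\end{proposition}

\noindent\textbf{Proof:} The operator $(-\Delta-E_0)^{-1}$ is convolution with a kernel $G$ such that $\la x\ra^{N\sigma}G\in L^1$, so it is bounded on $Z$. The operator $K=(-\Delta-E_0)^{-1}(V+P_0)$ is compact on $Z$: approximate $\la x\ra^{N\sigma}G$ in $L^1$ and $V$ in $L^\infty$ by test functions, and use the Arzel\`a--Ascoli theorem. Since $H-E_0+P_0=(-\Delta-E_0)(I+K)$ is invertible from $H^2$ to $L^2$, the operator $I+K$ is injective, hence invertible, on $Z$. Therefore $R=(H-E_0+P_0)^{-1}P_c$ is bounded from $Z$ to $Z\cap H^2$. It satisfies $P_0R=0$ and $(H-E_0)R=P_c$.

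For small $a\ne0$ and $\|h\|_Z\le|a|$ put
\[
e(a,h)=a^{-1}\la\psi_0,g(a\psi_0+h)\ra,\qquad \Gamma(a,h)=R\,[\,e(a,h)h-g(a\psi_0+h)\,].
\]
The map $f\mapsto g(f)$ is $C^1$ on $Z$, with derivative $O(\|f\|_Z^{\alpha_1})$ near zero. So, in the norm of $Z\cap H^2$, we have $\Gamma=O(|a|^{1+\alpha_1})$, and both partial derivatives of $\Gamma$ are $O(|a|^{\alpha_1})$. Thus $\Gamma(a,\cdot)$ is a contraction of the ball $\|h\|_Z\le|a|$ into its interior. By the implicit function theorem its fixed point $h(a)$ is $C^1$ for $a\neq0$, with $Dh|_a=O(|a|^{\alpha_1})$. It extends to a $C^1$ map with $h(0)=0$.

Uniqueness of the fixed point gives the two symmetries. They show that $e(a,h(a))$ is real and depends only on $|a|$. Finally, applying $H-E_0$ to $h=\Gamma(a,h)$ gives \eqref{ev} with $E=E_0+e(a,h(a))$. $\Box$

\medskip

The center manifold of \cite{km} consists of all solutions of \eqref{ev} with $(\psi,E)$ near $(0,E_0)$ in $H^2\times\R$, parametrized by $a=\la\psi_0,\psi\ra$. So $h$ is the same function as there.

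\section{Main Results}\label{se:main}

Set $p_j=2+\alpha_j$ and $d_j=d(p_j)$ for $j=1,2$. Then $0<d_1\le d_2<1$.

\begin{theorem}\label{mt}
Let $N\ge3$, and assume \eqref{gest} and (H1). There are $\eps_0,C>0$ such that, whenever
\[
\eps:=\max\{\|u_0\|_{H^1},\|u_0\|_{p_2'}\}\le\eps_0,
\]
the problem \eqref{u}--\eqref{ic} is globally well-posed in $H^1$, and
\[
u(t)=a(t)\psi_0+h(a(t))+r(t)
\]
with $a\in C^1(\R,\C)$. For all $t\in\R$ the remainder obeys
\[
\|r(t)\|_2\le C\eps,\qquad \|r(t)\|_{p_1}\le C\eps(1+|t|)^{-d_1},
\]
as well as:
\begin{enumerate}
\item[(i)] $\|r(t)\|_{p_2}\le C\eps(1+|t|)^{-d_2}$, when $\alpha_1\ge\frac4N$ or $p_2<\frac{2N}{2+N-N\alpha_1}$;
\item[(ii)] $\|r(t)\|_{p_2}\le C\eps(1+|t|)^{-d_2}\log(2+|t|)$, when $\alpha_1<\frac4N$ and $p_2=\frac{2N}{2+N-N\alpha_1}$;
\item[(iii)] $\|r(t)\|_{p_2}\le C\eps(1+|t|)^{1-N\alpha_1/2}$, when $\alpha_1<\frac4N$ and $p_2>\frac{2N}{2+N-N\alpha_1}$.
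\end{enumerate}
\end{theorem}

The theorem says that $u$ approaches the center manifold. In fact it approaches a single orbit on it. The limit in the next statement is obtained in \cite[Corollary 3.2]{km} for $\alpha_1>4/N$, under an additional integrability condition on $u_0$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{mt}, $|a(t)|$ has limits as $t\to\pm\infty$.
\end{corollary}

\noindent\textbf{Proof of Theorem \ref{mt}.} We may assume $\eps>0$. By \cite[Section 4.3]{caz}, there is a unique maximal solution $u\in C(I,H^1)\cap C^1(I,H^{-1})$. It depends continuously on $u_0$, conserves mass and energy, and is global if its $H^1$ norm stays bounded. The conservation laws and Sobolev's inequality give
\[
\|u(t)\|_{H^1}^2\le C\eps^2+C\|u(t)\|_{H^1}^{p_1}+C\|u(t)\|_{H^1}^{p_2}.
\]
By continuity, $\|u(t)\|_{H^1}\le C\eps$ for small $\eps_0$, and so $I=\R$. Define
\[
a(t)=\la\psi_0,u(t)\ra,\qquad r(t)=u(t)-\psi(a(t))=P_cu(t)-h(a(t)).
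\]
Then $a$ is $C^1$, $|a(t)|\le\eps$, and Proposition \ref{pr:cm} gives
\begin{equation}\label{apriori}
\|r(t)\|_{H^1}+\|\psi(a(t))\|_Z+\|r(0)\|_{p_2'}\le C\eps .
\end{equation}
This proves the $L^2$ bound and, by Sobolev's inequality, all the other bounds for $|t|\le1$. Since $\overline{u(-t)}$ also solves \eqref{u}, we only consider $t\ge0$.

We record some relations between the exponents. Put
\[
\gamma=(1+\alpha_1)d_1,\qquad \beta=\frac{N\alpha_1}2-d_2,\qquad \ell=(1+\alpha_1)p_2' .
\]
The lower bound on $\alpha_1$ in \eqref{gest} says exactly that $\gamma>1$. Direct computation gives
\begin{equation}\label{exps}
\gamma+d_1=\beta+d_2=p_1d_1=\frac{N\alpha_1}2,\qquad \beta=(1+\alpha_1)d(\ell).
\end{equation}
In particular $\alpha_1>2/N$. Since $\frac{2N}{N+2}<p_2'\le p_1'$, it follows that $2<\ell\le p_1$ and $0<\beta\le\gamma$.

Next we derive the equation for $r$. Let $F=g(u)-g(\psi(a))$. Project \eqref{u} and \eqref{ev} with $P_0$ and $P_c$, and use the identity $Dh|_a[ia]=ih(a)$, which follows from the rotational symmetry of $h$. We obtain $i\dot a=E(|a|)a+\la\psi_0,F\ra$ and
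\begin{equation}\label{r}
\partial_tr=-iHr+Q(t)F,\qquad Q(t)f=-iP_cf+Dh|_{a(t)}[\,i\la\psi_0,f\ra\,].
\end{equation}
The real linear operators $Q(t)=P_cQ(t)$ are bounded, uniformly in $t$, on $\Ls$ and on $L^q$ for $1\le q\le2$. By the mean value theorem, \eqref{apriori} and $N\alpha_1>2$, we have $|F|\le b_0+b_1+b_2$, where
\[
b_0=C\eps^{\alpha_1}\la x\ra^{-2\sigma}|r|,\qquad b_1=C|r|^{1+\alpha_1},\qquad b_2=C|r|^{1+\alpha_2}.
\]
Set $F_j=Fb_j/(b_0+b_1+b_2)$, with $F_j=0$ where $r=0$. Then $|F_j|\le b_j$, and
\[
r(t)=U(t)r(0)+\int_0^tU(t-s)\,[QF_0+QF_1+QF_2](s)\,ds,\qquad \|QF_0\|_{\Ls}\le C\eps^{\alpha_1}\|r\|_{\Lsn}.
\]
Theorem \ref{th:lp} in the next section says that a term such as $QF_0$ does not affect the usual dispersive bound. For $\eps_0$ small we apply it with $q_2=p_2$ and $q_1=q\in\{p_1,p_2\}$. The forcing terms are bounded in the required spaces because $r$ is bounded in $H^1$ and $(1+\alpha_1)q'\in\{p_1,\ell\}$. We get, for all $t>0$ and $\phi\in L^{q'}\cap L^{p_2'}$,
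\begin{equation}\label{master}
\begin{split}
|\la\phi,r(t)\ra|\le{}& C\|\phi\|_{q'}\int_0^t\frac{\big\||r(s)|^{1+\alpha_1}\big\|_{q'}}{(t-s)^{d(q)}}\,ds\\
&+C\|\phi\|_{p_2'}\left(\frac{\eps}{t^{d_2}}+\int_0^t\frac{\|r(s)\|_{p_2}^{1+\alpha_2}}{(t-s)^{d_2}}\,ds\right).
\end{split}
\end{equation}

One quantity suffices for all three cases of the theorem. Define
\[
M(T)=\eps+\max_{0\le t\le T}(1+t)^{d_1}\big(\|r(t)\|_{p_1}+\|r(t)\|_{p_2}\big).
\]

\begin{lemma}\label{lm}
Suppose that $T\ge1$ and $M=M(T)\le1$, and let $\mu=\eps+M^{1+\alpha_1}$. Then $M\le C\mu$, and
\begin{equation}\label{p2}
\|r(t)\|_{p_2}\le C\mu\,t^{-d_2}\int_0^t(1+s)^{-\beta}ds\qquad\text{for }1\le t\le T.
\end{equation}
\end{lemma}

The theorem follows from the lemma. Indeed, $M(T)$ is continuous, and there is a constant $C_0$ such that $M(1)\le C_0\eps$ and such that $M\le C_0(\eps+M^{1+\alpha_1})$ whenever $T\ge1$ and $M\le1$. For small $\eps_0$ the last inequality excludes the value $M=2C_0\eps$. Hence $M(T)\le2C_0\eps$ for all $T$. This is the $L^{p_1}$ bound, and it shows that \eqref{p2} holds for all $t\ge1$ with $\mu\le C\eps$.

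If $\alpha_1\ge4/N$, then $\beta\ge2-d_2>1$. If $\alpha_1<4/N$, then $2+N-N\alpha_1>0$ and
\[
2(\beta-1)=\frac{2N}{p_2}-(2+N-N\alpha_1).
\]
So (i), (ii) and (iii) are the cases $\beta>1$, $\beta=1$ and $\beta<1$. Evaluating the integral in \eqref{p2} gives the three rates, since $1-\beta-d_2=1-N\alpha_1/2$.

\medskip

\noindent\textbf{Proof of Lemma \ref{lm}.} For $0\le s\le T$ we have
\begin{equation}\label{nl}
\begin{aligned}
\big\||r(s)|^{1+\alpha_1}\big\|_{p_1'}+\|r(s)\|_{p_2}^{1+\alpha_2}&\le2M^{1+\alpha_1}(1+s)^{-\gamma},\\
\big\||r(s)|^{1+\alpha_1}\big\|_{p_2'}=\|r(s)\|_\ell^{1+\alpha_1}&\le CM^{1+\alpha_1}(1+s)^{-\beta}.
\end{aligned}
\end{equation}
The first line holds because $(1+\alpha_1)p_1'=p_1$ and $M\le1$. The second follows from \eqref{exps} and H\"older's inequality between $L^2$ and $L^{p_1}$, which gives $\|r(s)\|_\ell\le CM(1+s)^{-d(\ell)}$. We will also use Chebyshev's inequality for functions of opposite monotonicity: if $0\le d<1$ and $k\ge0$ is nonincreasing, then
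\begin{equation}\label{cheb}
\int_0^t(t-s)^{-d}k(s)\,ds\le\frac{t^{-d}}{1-d}\int_0^tk(s)\,ds.
\end{equation}
Let $1\le t\le T$. Since $\gamma>1$, \eqref{nl} and \eqref{cheb} show that the parenthesis in \eqref{master} is at most $C\mu t^{-d_2}$.

\medskip

\noindent\textbf{$\bullet\ L^{p_2}$ Estimate:} Take $q=p_2$ in \eqref{master}, and take the supremum over $\|\phi\|_{p_2'}\le1$. Then \eqref{nl} and \eqref{cheb} give \eqref{p2}. For $s\le t$, \eqref{exps} implies $(1+s)^{-\beta}\le(1+t)^{d_2-d_1}(1+s)^{-\gamma}$. Hence also
\[
t^{d_1}\|r(t)\|_{p_2}\le C\mu .
\]

\noindent\textbf{$\bullet\ L^{p_1}$ Estimate:} Take $q=p_1$ and $\phi=|r(t)|^{\alpha_1}r(t)$ in \eqref{master}. The two norms of $\phi$ are bounded in \eqref{nl}, so by \eqref{cheb} and \eqref{exps}
\begin{align*}
\|r(t)\|_{p_1}^{p_1}&\le C\mu\big(t^{-d_1}\|\phi\|_{p_1'}+t^{-d_2}\|\phi\|_{p_2'}\big)\\
&\le C\mu M^{1+\alpha_1}\big(t^{-d_1-\gamma}+t^{-d_2-\beta}\big)=2C\mu M^{p_1-1}t^{-p_1d_1}.
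\end{align*}

Together with \eqref{apriori} for $t\le1$, the two estimates yield $M\le C\mu+C\mu^{1/p_1}M^{1-1/p_1}$. Young's inequality gives $M\le C\mu$. This proves Lemma \ref{lm} and Theorem \ref{mt}. $\Box$

\medskip

\noindent\textbf{Proof of Corollary \ref{cor}.} We use the familiar device of reading the limit off the mass. By \eqref{r}, the bounds $|F_j|\le b_j$ and the boundedness of $M$,
\[
\Big|\frac d{dt}\|r\|_2^2\Big|\le2|\la r,QF\ra|\le C\big(\|r\|_{\Lsn}^2+\|r\|_{p_1}^{p_1}+\|r\|_{p_2}^{p_2}\big)\le C(1+|t|)^{-2d_1}.
\]
The right side is integrable: $2d_1\ge\gamma>1$ if $\alpha_1\le1$, and $2d_1>N/3\ge1$ if $\alpha_1>1$. So $\|r(t)\|_2$ converges as $t\to\pm\infty$. Also $|\la\psi(a),r\ra|\le C\|r\|_{p_1}\to0$. Conservation of $\|u\|_2$ now shows that $\|\psi(a(t))\|_2^2$ converges. By Proposition \ref{pr:cm}, $\|\psi(a)\|_2^2=|a|^2+\|h(|a|)\|_2^2$ is a continuous, strictly increasing function of $|a|$ for small $|a|$. Hence $|a(t)|$ converges. $\Box$

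\section{Linear Estimates}\label{se:lin}

This section is independent of the previous one. Journ\'e, Soffer and Sogge \cite{jss} proved that, for $N\ge3$, conditions (H1)(i) and (ii) imply
\begin{equation}\label{disp}
\|U(t)f\|_p\le C|t|^{-d(p)}\|f\|_{p'},\qquad 2\le p\le\infty .
\end{equation}
Using $p=2$ for $|t|\le1$ and $p=\infty$ for $|t|>1$, we deduce
\begin{equation}\label{loc}
\|U(t)f\|_{\Lsn}\le Ck(t)\|f\|_{\Ls},\qquad k(t)=(1+|t|)^{-N/2}\in L^1(\R).
\end{equation}
We first treat the weighted norms
\[
w_f(t)=\|U(t)f\|_{\Lsn},\qquad t>0.
\]
Part (iii) of the next theorem is the inequality \eqref{key}.

\begin{theorem}\label{th:lw}
Let $2<p<\frac{2N}{N-2}$ and $d=d(p)$. For $f,\phi\in L^{p'}$ and $t>0$:
\begin{enumerate}
\item[(i)] $w_f(t)\le Ct^{-d}\|f\|_{p'}$;
\item[(ii)] $\|s^dw_f(s)\|_{L^p((0,\infty),ds)}\le C\|f\|_{p'}$;
\item[(iii)] $(w_\phi*w_f)(t)\le Ct^{-d}\|\phi\|_{p'}\|f\|_{p'}$.
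\end{enumerate}
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{th:lw}.} (i) This follows from \eqref{disp} and $L^p\subset\Lsn$.

(ii) For $G\in C_c(\R,\Ls)$, \eqref{loc} and Young's convolution inequality give
\[
\Big\|\int U(-s)G(s)\,ds\Big\|_2^2=\iint\la G(s),U(s-\tau)G(\tau)\ra\,d\tau\,ds\le C\|G\|_{L^2(\R,\Ls)}^2 .
\]
By duality we get Kato's smoothing estimate, $\int_0^\infty w_f(s)^2ds\le C\|f\|_2^2$.

Consider the sublinear operator $(Sf)(s)=s^{N/2}w_f(s)$ and the measure $d\nu=s^{-N}ds$ on $(0,\infty)$. The smoothing estimate says that $S$ is bounded from $L^2$ to $L^2(\nu)$. By \eqref{disp} with $p=\infty$, it is bounded from $L^1$ to $L^\infty(\nu)$. The Marcinkiewicz interpolation theorem \cite[Theorem 6.28]{fol}, which applies since $p'\le p$, shows that $S$ is bounded from $L^{p'}$ to $L^p(\nu)$. This is (ii), because $Np/2-N=pd$.

(iii) Let $\|f\|_{p'}=\|\phi\|_{p'}=1$. By symmetry it is enough to integrate $w_\phi(t-s)w_f(s)$ over $0<s<t/2$, where $t-s\ge t/2$. Since $d<1$, part (i) bounds the contribution of $s<1$ by $Ct^{-d}\int_0^1s^{-d}ds\le Ct^{-d}$. If $t>2$, the rest is at most
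\[
Ct^{-d}\int_1^{t/2}s^{-d}\,\big[s^dw_f(s)\big]\,\big[(t-s)^dw_\phi(t-s)\big]\,ds
\le Ct^{-d}\Big(\int_1^\infty s^{-N/2}ds\Big)^{1-2/p}.
\]
Here we used H\"older's inequality with exponents $\frac p{p-2},\,p,\,p$, part (ii), and the identity $\frac{dp}{p-2}=\frac N2$. The last integral is finite because $N\ge3$. $\Box$

\medskip

We now pass to unweighted estimates for an equation with a small localized term $B$. No linearity or regularity in the dependence of $B$ on the solution is assumed.

\begin{theorem}\label{th:lp}
Let $2<q_1,q_2<\frac{2N}{N-2}$. There are $\kappa,C>0$, independent of $T$, with the following property. Suppose that $z\in C([0,T],L^2)$ satisfies
\begin{equation}\label{z}
z(t)=U(t)v+\int_0^tU(t-s)\,[B(s)+G_1(s)+G_2(s)]\,ds,
\end{equation}
where $v\in L^{q_2'}$, $G_j\in L^\infty([0,T],L^{q_j'})$, and $B$ is measurable with
\[
\|B(s)\|_{\Ls}\le\kappa\|z(s)\|_{\Lsn}.
\]
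Then $|\la\phi,z(t)\ra|\le C\Lambda(t)$ for all $\phi\in L^{q_1'}\cap L^{q_2'}$ and $0<t\le T$, where
\[
\Lambda(t)=\frac{\|\phi\|_{q_2'}\|v\|_{q_2'}}{t^{d(q_2)}}+\sum_{j=1}^2\|\phi\|_{q_j'}\int_0^t\frac{\|G_j(s)\|_{q_j'}}{(t-s)^{d(q_j)}}\,ds .
\]
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{th:lp}.} Since $d(q_j)<1$, \eqref{disp} shows that the integrals in \eqref{z} converge absolutely in $L^{q_1}+L^{q_2}$. Put
\[
y(t)=\|z(t)\|_{\Lsn},\qquad J=w_{\bar\phi}*y .
\]
The function $J$ is bounded on $[0,T]$, because $y$ is bounded and $w_{\bar\phi}$ is locally integrable. As $H$ commutes with complex conjugation,
\[
|\la\phi,U(t-s)B(s)\ra|=|\la U(s-t)\phi,B(s)\ra|\le\kappa\,w_{\bar\phi}(t-s)\,y(s).
\]
Pairing \eqref{z} with $\phi$ and using \eqref{disp} for the other terms, we find
\begin{equation}\label{pair}
|\la\phi,z(t)\ra|\le C\Lambda(t)+\kappa J(t).
\end{equation}

It remains to bound $J$. Taking the $\Lsn$ norm of \eqref{z} and using \eqref{loc} gives
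\[
y(t)\le w_v(t)+\sum_{j=1}^2\int_0^tw_{G_j(s)}(t-s)\,ds+C\kappa\,(k*y)(t).
\]
Convolve this inequality with $w_{\bar\phi}$. By Tonelli's theorem,
\[
J(t)\le(w_{\bar\phi}*w_v)(t)+\sum_{j=1}^2\int_0^t(w_{\bar\phi}*w_{G_j(s)})(t-s)\,ds+C\kappa\,(k*J)(t).
\]
By Theorem \ref{th:lw}(iii), the first two terms are at most $C\Lambda(t)$. Moreover, Chebyshev's inequality \eqref{cheb} gives $k*t^{-d}\le Ct^{-d}$ for $0\le d<1$, and therefore $k*\Lambda\le C\Lambda$. So there is a constant $C_1\ge\|k\|_{L^1}$, independent of $\kappa$, such that
\[
J\le C_1\Lambda+C_1\kappa\,k*J,\qquad k*\Lambda\le C_1\Lambda .
\]
Choose $\kappa=1/(2C_1^2)$ and iterate the first inequality $n$ times:
\[
J(t)\le C_1\Lambda(t)\sum_{m=0}^{n-1}2^{-m}+2^{-n}\sup_{[0,T]}J .
\]
Letting $n\to\infty$ we obtain $J\le2C_1\Lambda$, and \eqref{pair} completes the proof. $\Box$

\end{document}
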